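\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{{\bf Z}}
\newcommand\Q{{\bf Q}}
\newcommand\R{{\bf R}}
\newcommand\C{{\bf C}}
\newcommand\Gr{{\rm Gr}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Hess{{\rm Hess}}
\newcommand\tr{{\rm tr}}
\renewcommand\Im{{\rm Im}\,}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\newcommand\s{{\mathfrak s}}
\newcommand\calC{{\mathcal C}}
\newcommand\calS{{\mathcal S}}
\newcommand\calT{{\mathcal T}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\CY{Calabi--Yau\ }
\newcommand\WP{Weil--Petersson\ }

\begin{document}

\title[Asymptotic curvature and rigidity]{Asymptotic curvature and rigidity
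of moduli spaces for Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ooguri and Vafa conjectured that the \WP scalar curvature is non-positive near
the points at infinite distance in moduli, and Trenner and Wilson found
counterexamples. We show that failure is the rule. For \CY threefolds with
$h^{2,1}\ge 4$ and $h^{2,1}\ne 9$, the scalar curvature is unbounded above at
infinite distance, unless the moduli space is locally symmetric or all its
degenerations at infinite distance are of complex hyperbolic type. In
particular, when there is a large complex structure limit point, the conjecture
holds if and only if the moduli space is locally symmetric.

\medskip\noindent
{\bf Keywords} \WP metric, large complex structure limit points, curvature,
limit mixed Hodge structures, locally symmetric varieties

\medskip\noindent
{\bf Mathematics Subject Classification (2020)} Primary 14J32, Secondary
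14D07, 32G20
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with deciding which moduli spaces of \CY threefolds
have \WP scalar curvature bounded above at infinity. We shall see that this
condition, although purely asymptotic, usually determines the geometry of the
entire moduli space.

Early claims that the \WP curvature is negative were contradicted by the mirror
quintic; the history is recounted in \cite{TW}. What survived was an expectation
of negativity near the points at infinite distance, stated for the scalar
curvature as Conjecture 3 of Ooguri and Vafa \cite{OV}. Trenner and Wilson
\cite{TW} disproved this. They approximated the metric near a large complex
structure limit by the \emph{Asymptotic Mirror Weil--Petersson} (AMWP) metric,
with potential $-\log f$ for $f$ the cubic form of the mirror, and they exhibited
ternary cubics for which its scalar curvature is unbounded above. Marchesano,
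Melotti and Paoloni \cite{MMP} have since proposed that such divergences signal
a field theory decoupling from gravity, and further classes of limits are
analysed from this viewpoint in \cite{CMP}. These works examine a given limit.
They leave open whether a given moduli space must have some limit at which the
conjecture fails.

Our answer is Theorem 4.2. \emph{Suppose that $h^{2,1}\ge4$, that $h^{2,1}\ne9$,
and that the scalar curvature is bounded above near the points at infinite
distance. Then either the moduli space is locally Hermitian symmetric, or every
degeneration at infinite distance has monodromy logarithm of rank two, with
curvature asymptotic to that of complex hyperbolic space.} The second
alternative is excluded by a single large complex structure limit point. Nothing
is assumed about the curvature in the interior, nor about degenerations at finite
distance, and mirror symmetry is not used. For $h^{2,1}=3$ and $9$ we obtain only
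a restriction on the cubic forms (Theorem 4.4).

The closest earlier statement known to us is the conjecture of Lu \cite{Lu} that
a moduli space with complete \WP metric is locally symmetric. Lu proved that
completeness bounds the curvature everywhere, so our hypothesis on the metric is
weaker than his. Local symmetry has been deduced from algebraicity of the period
image by Friedman and Laza \cite{FL}, and from the existence of an infinitesimal
symmetry by Cecotti \cite{Cec}. Our main task is to produce such a symmetry from
a curvature bound.

In Section 1, we translate the curvature bound into Hodge theory. In Section 2,
we treat degenerations carrying a Hodge structure of K3 type; here the
obstruction to the monodromy logarithm being a symmetry behaves like a modular
form of negative weight, and the bound forces it to vanish. Meromorphic modular
forms arise in this way from the prepotentials of K3-fibred threefolds; see
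\cite{HM}. In Section 3, we show that the monodromy cones of large complex
structure limits cover a whole component of $\{f>0\}$, with finitely many cones
up to symmetry. This finiteness is of the kind which motivated Morrison's cone
conjecture \cite{Mor}, and it leads us to a degeneration to which Section 2
applies. The main theorems are deduced in Section 4.

\section{Limits of the Yukawa coupling}

Throughout, $M$ is a smooth connected quasi-projective variety of dimension
$r\ge1$, carrying a polarised integral variation of Hodge structure of weight
three with Hodge numbers $(1,r,r,1)$. We write $V$ for a reference fibre,
$\la\ ,\ \ra$ for the polarisation, $\g=\mathfrak{sp}(V)$, and $\Gamma$ for the
monodromy group. Let $\Omega$ denote a local generator of $L=F^3$, and set
$\calT=\Hom(L,\Gr_F^2)$. The derivative $\theta:T_M\to\Gr_F^{-1}\g$ of the period
map induces $\kappa:T_M\to\calT$, and \emph{we assume that $\kappa$ is an
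isomorphism}. Moduli spaces of polarised \CY threefolds with level structure have
these properties, by quasi-projectivity \cite{Vie} and unobstructedness
\cite{Tian}. The \WP metric is the Hodge metric on $\calT$.

Passing to a finite \'etale cover, we assume that $\Gamma$ is trivial modulo $3$.
No element of $\Gamma$ then has a root of unity other than $1$ as an eigenvalue.
Thus local monodromies are unipotent, and an element of $\Gamma$ preserving a
polarised Hodge structure on a rational subquotient of $V$ acts trivially on it.

Set $Y=\theta\kappa^{-1}:\calT\to\Gr_F^{-1}\g$. The Yukawa coupling is the cubic
form $\la Y(v)^3\Omega,\Omega\ra$. By Strominger's formula \cite{Str}, the
curvature tensor differs from that of complex hyperbolic space by a term
quadratic in the Yukawa coupling, and the scalar curvature $R$ is $-r(r+1)$ plus
the squared norm of this coupling. An upper bound for $R$ is therefore equivalent
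to a bound for the Hodge norm of $Y$.

Let $\bar M$ be a projective simple normal crossing compactification. The Hodge
bundles have canonical extensions to $\bar M$, and $\theta$ and $\kappa$ extend
to the logarithmic tangent bundle. Near a point $x$ where the boundary is
$z_1\cdots z_k=0$, the period map has the form
$$\Phi=\exp\Big(\sum\ell(z_j)N_j\Big)\Psi,\qquad \ell(z)=\frac{\log z}{2\pi i},$$
with $\Psi$ a holomorphic map to the compact dual. The \emph{open cone} at $x$
consists of the $\sum a_jN_j$ with all $a_j>0$. An \emph{arc} centred at $x$ is a
holomorphic disc in $\bar M$ which meets the boundary only at its centre $x$. We
use the following standard facts \cite{Sch,CaK,Sim}.

\smallskip
(a) All $N$ in the open cone have the same weight filtration $W$, centred at $3$.
With $F=\Psi(x)$, the pair $(W,F)$ is a mixed Hodge structure polarised by each
such $N$, and the $N_j$ are morphisms of type $(-1,-1)$. We write $\Gr_k$ for
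$\Gr_k^WV$.

(b) Along a boundary stratum $S$, these structures form an admissible
graded-polarised variation on the normal torus bundle, whose derivative is
$\theta$. Its graded pieces are variations on $S$, and their limits at a point
$x\in\bar S$ are induced by the mixed Hodge structure at $x$. In particular, $W$
does not change at $x$ if the local monodromy on the graded pieces is trivial.

(c) On an arc with coordinate $z$, consider a holomorphic section of an extended
bundle $\Gr_F^p$ of a variation of weight zero. If its value at the centre has
weight exactly $l$, its squared norm is comparable to $(-\log|z|)^l$.
\smallskip

The line $F^3$ has Hodge type $(3,d)$ at $x$, and $x$ is of \emph{Type} I, II, III
or IV according as $d=0,1,2$ or $3$ (see \cite{KPR}). The points with $d\ge1$ form
a closed set $D_\infty$. They are exactly the points at infinite distance, by
\cite{Wang} for arcs and \cite{Mon} for arbitrary paths. The symmetries of the
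Hodge numbers give the following descriptions.

\smallskip
\emph{Type II.} The weights are $2,3,4$. The Hodge numbers of $\Gr_4$ are
$(1,b,1)$ and those of $\Gr_3$ are $(0,h,h,0)$, where $r=1+b+h$. The weights
$0,-1,-2$ occur in $\calT_x$ with multiplicities $b,h,1$.

\emph{Type III.} The top piece $\Gr_5$ is a Tate twist of $H^1$ of an elliptic
curve.

\emph{Type IV.} We have $\Gr_1=\Gr_5=0$, the even pieces are of Tate type, and
$\Gr_6$ has rank one. The weights of $\calT_x$ are among $-2,-3$.
\smallskip

By (b), the type can only increase under specialisation. From Types II and III it
does so exactly when the local monodromy on the top graded piece is non-trivial.

\emph{Until the end of Proposition 4.1, we assume the following condition}, which
does not depend on the compactification.

\smallskip
(B) \emph{There is a constant $C$ such that $\limsup_{z\to0}R\le C$ along every
arc centred on $D_\infty$.}

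\begin{lem}
At each $x\in D_\infty$, the map $Y$ is holomorphic and $Y_x$ preserves the weight
filtrations. In particular, $\kappa_x(v)\in W_l$ implies $\theta_x(v)\in W_l$,
and no non-zero element of the span of the $N_j$ annihilates $F^3$.
\end{lem}

\begin{proof}
Since $\kappa$ is generically invertible, $Y$ is meromorphic. Were it not
holomorphic at $x$, it would have a pole along some arc centred at $x$. By (c),
either a pole or a value of positive weight makes its norm unbounded along an arc,
contrary to (B). The other claims follow from $\theta=Y\kappa$, since the residues
of $\theta$ are the $N_j$, whose span meets $F^0\g$ trivially.
\end{proof}

The map $\kappa$ may still degenerate along the boundary. We call a boundary
component contained in $D_\infty$ \emph{regular} if $\kappa$ is an isomorphism at
its general point, and we now show that there are enough such components.

Call $x\in D_\infty$ \emph{simple} if the $N_j$ span a line. Then $N_j=a_jN$, with
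$N$ primitive integral and $a_j\ge0$ rational, and nearby points of $D_\infty$ are
simple of the same type. At a point of Type II, all $N_jF^3$ lie in the line
$F^2\cap W_2$; so by Lemma 1.1, \emph{every point of Type II is simple}.

A simple point has an orbit $\exp(\C N)F$. We note that
\begin{equation}\label{stab}
\text{if $\gamma\in\Gamma$ fixes $N$ and this orbit, then $\log\gamma\in\Q N$.}
\end{equation}
Indeed $\gamma$ acts trivially on $\Gr^W$, so $\log\gamma$ defines a real element
of $F^0(W_{-1}\g/\C N)$, and such an element vanishes because the weights are
negative.

Period maps of admissible variations have algebraic fibres \cite{BBKT}. The simple
points whose orbits are integrally isomorphic to a given one therefore form a
constructible set. We call its connected components \emph{fibres}; they are the
maximal connected sets on which the orbit is locally constant. The next proof uses
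charts of the kind introduced by Kato and Usui \cite{KU}.

\begin{lem}
A compact fibre $K$ meets a regular component.
\end{lem}

\begin{proof}
Fix a representative $\exp(\C N)F$ of the orbit, and choose $u\in V_\C$ with
$\la N^dF^3,u\ra\ne0$. Since $N^{d+1}=0$, the function
$\zeta=\la N^{d-1}\Omega,u\ra/\la N^d\Omega,u\ra$ satisfies
$\zeta(e^{zN}F')=\zeta(F')+z$. Near each point of $K$, take a branch of $\Phi$ with
the chosen limiting orbit. By \eqref{stab} it is unique up to
$\exp(\frac1n\Z N)$, for some fixed $n$. Hence
$$w=\exp(2\pi in\,\zeta(\Phi)),\qquad \xi=\exp(-\zeta(\Phi)N)\,\Phi$$
are well-defined and holomorphic near $K$, with $\{w=0\}=D_\infty$ there.

The map $(w,\xi)$ is an immersion on $M$, and $K$ is a compact connected component
of one of its fibres. On a small neighbourhood of $K$, it is therefore proper onto
an analytic set of dimension $r$, on which $w$ cuts out a set of dimension $r-1$.
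Thus $\xi$ has generic rank $r-1$ on some component of $D_\infty$ meeting $K$. At
the general point of this component $\theta$ is injective, and so is $\kappa$,
since $\theta=Y\kappa$.
\end{proof}

\begin{lem}
If there is a point of Type III or IV, then some compactification has a regular
component whose general point is of that same type.
\end{lem}

\begin{proof}
Choose a primitive integral $N_0$ in the open cone at the given point. We claim
that each open cone contains only finitely many ${\rm Sp}(V_\Z)$-conjugates of
$N_0$. A cone containing one has the same value of $d$, and we consider on it the
positive polynomial $\phi(N)=|\la N^d\Omega,\bar\Omega\ra|$. The form
$\la N^d\,\cdot,\cdot\ra$ on $\Gr_{3+d}$ is $\phi(N)$ times a fixed form, and its
discriminant is invariant under integral conjugation. So $\phi$ is constant on the
conjugates.

If $N'$ lies in the span of the cone and $d\phi_N(N')=0$, then $N'\Omega$ is
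primitive in $\Gr_{d+1}$, and by Lemma 1.1 it is non-zero when $N'\ne0$. The
Hodge--Riemann relations then show that $\log\phi$ is strictly concave. Hence the
polynomial $\phi(N+sN_j)$ increases to infinity with $s$ whenever $N_j\ne0$. The
integral points of the open cone lie in $N^*+\sum\R_{\ge0}N_j$ for some $N^*$ in
the open cone, and the claim follows.

The set of $(a_j)$ for which $\sum a_jN_j$ is a positive multiple of a conjugate of
$N_0$ is thus a finite union of rational cones. Choose a smooth projective
subdivision of the cone complex of $\bar M$ compatible with all these. On the
corresponding toroidal blow-up, every point whose open cone contains a conjugate of
$N_0$ is simple, and such points exist. Let $K$ be the fibre through one of them.

Given $x\in\bar K$, choose a disc centred at $x$ whose other points lie in $K$ and
in a single stratum. Its monodromy is $\exp N'$, where $N'$ is a positive
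combination of those $N_j$ at $x$ whose divisors do not contain the stratum. By
\eqref{stab}, $N'\in\Q N$. For large $a$, the positive multiple $N'+aN$ of $N$ lies
in the open cone at $x$. So $x$ is simple, and $x\in K$ by continuity. Thus $K$ is
compact, and Lemma 1.2 applies.
\end{proof}

\section{Rigidity near degenerations of Type II}

Let $\h$ be the real Lie algebra of the Zariski closure of $\Gamma$. It is
semisimple, its ideals are Hodge substructures of $\g$ at every point, and the
lifted period map takes values in one orbit of the corresponding connected group
(\cite{And}, and Chapter III of \cite{GGK}). We say that $M$ is of \emph{Hermitian
type} if the period map is a local isomorphism to this orbit. The orbit is then
horizontal, and hence a Hermitian symmetric domain. The \WP metric, being invariant,
is locally symmetric with constant negative scalar curvature.

For $X\in\g$, set $\mu_X=\la X\Omega,\Omega\ra$, a section of $L^{-2}$ on the
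universal cover of $M$. The following is a form of the dichotomy in \cite{Cec}.

\begin{lem}
If $\mu_N\equiv0$ for a non-zero nilpotent $N\in\h$, then $M$ is of Hermitian type.
\end{lem}

\begin{proof}
The space $\s=\{X\in\h:\mu_X\equiv0\}$ is $\Gamma$-invariant, and so is an ideal.
The cone swept out by $L$ has the Lagrangian spaces $F^2$ as tangent spaces.
Differentiating $\mu_X=0$ gives $X\Omega\in F^2$, so $X\in\s$ is tangent to this
cone, and hence to the period image. Thus $\s_\C/F^0\subset\theta(T_M)$, and it
suffices to prove that $\s=\h$.

Work at any point of the universal cover. As $\s$ contains a non-zero nilpotent, it
is not of pure type $(0,0)$. So there is $X\in\s^{-1,1}$ with $X\Omega\ne0$. Then
$[\bar X,X]\Omega=c\,\Omega$, where
$c\la\Omega,\bar\Omega\ra=-\la X\Omega,\overline{X\Omega}\ra\ne0$. If $X'$ belongs
to the complementary ideal, then $X'\Omega$ lies in the same eigenspace of
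$[\bar X,X]$, which is isotropic. Hence $\mu_{X'}\equiv0$, and $X'=0$.
\end{proof}

Let $Z$ be a connected component of the set of points of Type II. Its points being
simple, $N$ is a well-defined flat section of $\g$ near $Z$, and $\mu_N$ is a
holomorphic section of $L^{-2}$ near $Z$. Writing $D_j$ for the boundary components,
we also have there a $\Q$-divisor $E=\sum a_jD_j$ with support $Z$.

The rational quadratic form $q(v)=\la Nv,v\ra$ on $\Gr_4$ has signature $(2,b)$ up
to sign. The Hodge structure on $\Gr_4$ defines a period map $\pi:Z\to\calS$ to the
orthogonal modular variety of level $3$ and dimension $b$, and $L|_Z$ is the
pull-back of the ample Hodge bundle. The local monodromy on $\Gr_4$ is non-trivial
at each point of $\bar Z\setminus Z$, so $\pi$ is proper by Griffiths' properness
theorem. In particular, the fibres in $Z$, in the sense of Section 1, are compact.

At each point of $Z$, there is a unique real Hodge substructure $B\subset W_3$
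complementary to $W_2$, since the weights are adjacent. Call a complete irreducible
curve in $Z$ \emph{flat} if $B$ is locally constant along it.

\begin{lem}
If $C\subset Z$ is flat, then $E\cdot C=0$.
\end{lem}

\begin{proof}
Work locally on the normalisation of $C$. The mixed Hodge structure $B^\perp$ is an
extension of $\Gr_4$ by $\Gr_2$. On choosing a real splitting, its Hodge filtration
is obtained from the graded one by applying $\exp\xi$, where
$\xi\in\Hom(\Gr_4,\Gr_2)$ is holomorphic and is determined modulo $F^0$. Elements of
$N^{-1}F^0$ are nilpotent, so $\tau=\tr(N^{-1}\xi)/(b+2)$ is a holomorphic function.
Its imaginary part is independent of the splitting and of the branch of $\Phi$.
Replacing $z_j$ by $u_jz_j$ changes $\tau$ by $-\sum a_j\ell(u_j)$. The functions
$|e^{2\pi i\tau}|$ therefore define a flat metric on $\mathcal O(E)|_C$.
\end{proof}

Recall that the \emph{Witt index} of $q$ is the largest dimension of a rational
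isotropic subspace; it is at most $2$. The Baily--Borel boundary of $\calS$ has
dimension one less than the Witt index, and is empty if the index is zero. So if the
Witt index is less than $b$, there is a complete curve through every point of
$\calS$.

\begin{prop}
Suppose that the Witt index of $q$ is less than $b$, and let $D$ be a regular
component meeting $Z$. Then the flat curves in $D\cap Z$ on which $\pi$ is
non-constant are dense in some non-empty open subset of $D$.
\end{prop}

\begin{proof}
Since $d\pi$ is the weight zero part of $\kappa$, the map $\pi|_D$ is generically a
submersion. Choose a Zariski open subset of $D$, disjoint from the other boundary
components, on which $\kappa$ is invertible and $\pi$ is a topological fibration over
its image. Let $S$ be a connected component of a general fibre of this fibration. Its
closure $\bar S\subset Z$ is smooth and projective of dimension $h$. Logarithmic
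vectors tangent to $S$ have $\kappa(v)\in W_{-1}$, hence $\theta(v)\in W_{-1}$. So
$\Gr^W$ is constant along $\bar S$, with trivial monodromy.

Set $A=\Gr^W_{-1}\g\cong\Hom(\Gr_4,\Gr_3)\cong\Hom(\Gr_3,\Gr_2)$. The extension class
of $W_3$ defines a holomorphic map from $\bar S$ to the compact torus
$A_\C/(F^0+A_\Z)=A_\R/A_\Z$. Its derivative at points of $S$ has the same image as
$$\Gr_{-1}^WY:\Hom(L,F^2\Gr_3)\longrightarrow\Gr_F^{-1}A .$$
By Lemma 1.1 this is a holomorphic map of trivial bundles on $\bar S$, and so is
constant. Restriction to $L$ is a left inverse for it. The image of $\bar S$ is
therefore a translate of a subtorus of dimension $h$. This corresponds to a rational
subspace $\Lambda\subset A$, for which
\begin{equation}\label{ev}
\Lambda_\R\to F^2\Gr_3,\quad\lambda\mapsto\lambda\Omega,\quad
\text{is a real isomorphism.}
\end{equation}

Let $\n\subset W_{-1}\g$ be the rational Lie algebra of the Zariski closure of the
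monodromy on the punctured normal bundle of $D$ over $S$. It contains $N$, and its
image in $A$ is $\Lambda$. The monodromy representation of an admissible unipotent
variation is a morphism of mixed Hodge structures on the Malcev Lie algebra of the
fundamental group \cite{HZ}. The part $W_{-2}$ of the latter is spanned by
commutators and by loops around divisors at infinity, and here these loops map into
$\Q N$. Hence $\n$ is a mixed Hodge substructure of $\g$, with
$\n\cap W_{-2}=[\n,\n]+\Q N$. Both $\n$ and $\Lambda$ are locally constant as $S$
varies, and we now work on a small open subset $O\subset D$ where they are constant.

Identify $X\in W_{-2}\g$ with the quadratic form $\la Xv,v\ra$ on $\Gr_4$. Then
$[\lambda,\lambda']$ corresponds to $2\la\lambda v,\lambda'v\ra$. For
$\lambda,\lambda'\in\Lambda$, this form vanishes at $v=\Omega$ by \eqref{ev}, since
$F^2\Gr_3$ is isotropic. As $b\ge1$ and $\pi$ is a submersion, $\Omega$ ranges over an
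open subset of the irreducible quadric $q=0$. Thus
\begin{equation}\label{heis}
[\lambda,\lambda']=\omega(\lambda,\lambda')N,\qquad
2\la\lambda v,\lambda'v\ra=\omega(\lambda,\lambda')\,q(v),
\end{equation}
for an alternating form $\omega$ on $\Lambda$. Polarising at $(\Omega,\bar\Omega)$
shows that $\omega$ is a non-zero multiple of
${\rm Re}\la\lambda\Omega,\overline{\lambda'\Omega}\ra$, and so is non-degenerate.
When $q(v)\ne0$, the map $\lambda\mapsto\lambda v$ is therefore injective, and so
$\Lambda v=\Gr_3$. It follows that
\begin{equation}\label{cent}
\{\nu\in A_\R:[\nu,\Lambda]\subset\R N\}=\Lambda_\R .
\end{equation}
Indeed, after subtracting an element of $\Lambda_\R$ we have $[\nu,\Lambda]=0$, whence
$\la\nu v,\Gr_3\ra=0$ for general $v$, and $\nu=0$.

Fix a rational symplectic splitting of $W$. On $O$, the limit filtration is obtained
from the graded one by applying $\exp(\nu+\xi)$, where $\nu\in A_\R$ represents the
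above extension class and $\xi\in W_{-2}\g_\C$. By \eqref{heis}, $\n/\Q N$ is pure of
weight $-1$, and is the graph of a rational linear map
$\eta:\Lambda\to W_{-2}\g/\Q N$. Now ${\rm Ad}\exp(-\nu)$ identifies the real mixed
Hodge structure $W_{-1}\g/\R N$ with its associated graded, and so carries $\n/\Q N$
into the summand $A$. Therefore
$$[\nu,\lambda]\equiv\eta(\lambda)\pmod{\R N}\qquad\text{for all }\lambda\in\Lambda .$$
These are rational linear equations for $\nu$. By \eqref{cent}, $\nu$ takes its values
in a rational translate of $\Lambda_\R$, and on each $S$ it is a local diffeomorphism
to this translate.

The points $x$ at which $\nu$ is rational are thus dense in $O$, and $\pi$ is a local
diffeomorphism on the level set of $\nu$ through $x$. This level set agrees near $x$
with the locus in $D\cap Z$ where the extension class is $n$-torsion, for suitable
$n$. The torsion locus is closed analytic, and hence proper over $\calS$, and $B$ is
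locally constant on it. Pulling back to it a complete curve through $\pi(x)$ gives the
required flat curve through $x$.
\end{proof}

\begin{thm}
If {\rm(B)} holds and there is a point of Type II at which the Witt index of $q$ is
less than $b$, for instance one with $b\ge3$, then $M$ is of Hermitian type.
\end{thm}

\begin{proof}
By Lemma 2.1, it is enough to show that $\mu_N\equiv0$. If not, let $k$ be the largest
rational number such that $P={\rm div}(\mu_N)-kE$ is effective near $Z$. Some point of
$Z$ lies outside $P$; let $K$ be the fibre through it. By Lemma 2.2,
$$P\cdot C=-2\,L\cdot C\qquad\text{for every flat curve }C .$$
Curves in $K$ are flat and have $L\cdot C=0$, so each is either contained in $P$ or
disjoint from it. As $K$ is connected and projective, it is disjoint from $P$. By Lemma
1.2, there is then a regular component $D$ with $D\cap Z\not\subset P$. But the curves
given by Proposition 2.3 have $P\cdot C<0$, and so all lie in $P$. This is a
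contradiction.
\end{proof}

\section{AMWP metrics of bounded curvature}

In this section $r\ge3$. At a point of Type IV with $\Gr_3=0$, the space $\calT_x$ is the
complexification of $H=\Hom(\Gr_6,\Gr_4)_\R$, which has a natural lattice. Normalising
$\Omega$ to be an integral generator of $\Gr_6$, we may regard the Yukawa coupling as a
cubic form $f$ on $H_\C$. We call $x$ a \emph{large complex structure limit point} if $r$
boundary components meet there and the integral vectors $e_j\in H$ induced by the $N_j$
form a basis over $\R$. This is the condition of maximally unipotent monodromy in
\cite{Mor}. Then $f$ is rational and, with the sign fixed by the polarisation, positive on
the interior of $\sigma_x=\sum\R_{\ge0}e_j$.

We use $f$ also for the symmetric trilinear form, and write $Q_y=f(y,\cdot,\cdot)$ and
$\Hess(y)=\det Q_y$. The AMWP metric is
$g_y=-\frac14(\partial^2\log f/\partial y_i\partial y_j)$. Where $f>0$, it is positive
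definite exactly when $Q_y$ has signature $(1,r-1)$, and by (a) this holds in the interior
of $\sigma_x$.

Along the arc $z_j=z^{y_j}$, with $s=\Im\ell(z)$ and $y=\sum y_je_j$, we have
$\|\Omega\|^2\sim\frac43s^3f(y)$, and the \WP metric on $\calT$ is asymptotic to
$s^{-2}g_y$ (Section 2 of \cite{TW}). So (B) gives
$|f(u,v,w)|\le Cf(y)|u|_y|v|_y|w|_y$ for rational $y$, and hence for all $y$, in the
interior of $\sigma_x$. Since $d\log f$ has constant norm, differentiating $g$ yields
\begin{equation}\label{sc}
\big|\partial_w\,g_y(u,u)\big|\le C'\,|w|_y\,g_y(u,u),
\end{equation}
with $C'$ independent of $x$. Integrating this, we obtain the following.

\smallskip
$(*)$ \emph{If $f>0$ on a segment $[y_0,y]$, and $g$ is positive definite and satisfies
\eqref{sc} on $[y_0,y)$, then $g_y$ is positive definite.}
\smallskip

Now fix a large complex structure limit point $x$, with its $(H,f)$. Let $\Sigma$ be the
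set of images in $H$ of the cones $\sigma_{x'}$, for all such points $x'\in\bar M$, under
all lattice isomorphisms which identify the cubic forms. There are finitely many $x'$, so
the group of integral automorphisms of $(H,f)$ has finitely many orbits on $\Sigma$.

\begin{prop}
Let $\calC$ be the component of $\{f>0\}$ containing the interior of $\sigma_x$. Then
$\calC$ is covered by cones of $\Sigma$, the form $g$ is positive definite on it, and it is
convex and contains no line.
\end{prop}

\begin{proof}
Let $O$ be the part of the union of $\Sigma$ where $f>0$. By $(*)$, $g$ is positive
definite on $O$, and \eqref{sc} holds there.

First we show that if the relative interior of a facet of $\sigma\in\Sigma$ contains a point
$y\in O$, then some cone of $\Sigma$ has the same facet and lies on the other side. We may
take $\sigma=\sigma_x$. The facet corresponds to a smooth complete curve $C$ through $x$,
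cut out by $r-1$ boundary components. Since $f(y)\ne0$ and $\Hess(y)\ne0$, the weight
filtration of $\sum y_jN_j$ is $W$. So at the general point of $C$ the graded pieces are of
Tate type, and therefore have trivial monodromy. By (b), $W$ is the weight filtration at
every point of $C$, and $\calT|_C=H\otimes\mathcal O_C$. By Lemma 1.1, the cubic form is
holomorphic along $C$, and hence constant. Let $\beta$ be a linear form vanishing on the
facet and positive at the remaining generator of $\sigma$. Then $\beta\circ\kappa$ is a
logarithmic $1$-form on $C$. Its residue at an intersection with a further component, with
vector $e'$, is $\beta(e')/2\pi i$. The residue theorem gives such a point $x'$ with
$\beta(e')<0$, and $\sigma_{x'}$ is the cone required.

Next we show that $\Sigma$ is locally finite at any $y\in H$ with $f(y)>0$ and $g_y>0$.
Suppose that $y'=\sum\lambda_je_j$ is near $y$ and interior to a cone $\gamma\sigma$, where
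$\sigma$ is one of finitely many representatives and the $e_j$ are the transported
generators. The cubic polynomial $f(y'+se_j)$ is positive and log-concave for
$s>-\lambda_j$, and so is increasing. It is thus bounded by $f(y')$ on $[-\lambda_j,0]$, so
its $k$th derivative at $0$ is at most a constant times $f(y')/\lambda_j^k$ in absolute
value. Hence $\lambda_j|e_j|_{y'}$ is bounded. As the $e_j$ are non-zero lattice vectors,
the $\lambda_j$ are bounded. So $\gamma^{-1}y'$ lies in a fixed compact subset of
$\sigma\cap O$. Being integral and an isometry of $g$, the element $\gamma$ has only
finitely many possibilities.

These two facts show that $O$ is open, since faces of codimension two do not disconnect a
ball. Let $O'$ be its component containing the interior of $\sigma_x$. If
$y\in\partial O'$ is the endpoint of a segment in $O'$, then $f(y)=0$; for otherwise $(*)$
and local finiteness would give $y\in O$. Such points are dense in $\partial O'$, and so
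$O'=\calC$. The function $-\log f$ is locally convex on $\calC$ and tends to infinity at the
boundary, so $\calC$ is convex. Finally, for $y\in\calC$ and $0\ne e\in\bar\calC$, the
polynomial $f(y+se)$ is positive and strictly log-concave for $s\ge0$. Hence
\begin{equation}\label{pos}
f(e,y,y)>0,
\end{equation}
which shows that $\calC$ contains no line.
\end{proof}

We now retain in $\Sigma$ only the cones meeting $\calC$. They lie in $\bar\calC$, and form
finitely many orbits under the group $G$ of integral automorphisms preserving $f$ and
$\calC$. Looijenga's Siegel property (\cite{Loo}, Theorem 3.8) states that if $\Pi_1,\Pi_2$
are polyhedral cones in the convex hull of the rational points of $\bar\calC$, then there are
only finitely many sets $\gamma\Pi_1\cap\Pi_2$ with $\gamma\in G$. Let $e\ne0$ be a rational
point of $\bar\calC$. Applying this to the cones of $\Sigma$, together with the ray through
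$e$ or the cone spanned by $e$ and a point of $\calC$, we obtain:

\smallskip
$(**)$ \emph{The cones $\sigma\in\Sigma$ containing $e$ form finitely many orbits under the
stabiliser $G_e$, and the corresponding sets $\sigma+\R e$ cover $\calC+\R e$.}

\begin{lem}
The Hessian of $f$ vanishes on $\partial\calC$.
\end{lem}

\begin{proof}
Near a boundary point with $\Hess\ne0$, the projectivised boundary is smooth with
non-degenerate second fundamental form, so all nearby boundary rays are extremal. Since
$r\ge3$, we may choose one which is irrational and on which $\Hess\ne0$. Now $\bar\calC$ is
the closed convex hull of the edges of $\Sigma$, so this ray is a limit of edges. Their
primitive generators tend to infinity, whilst the homogeneous polynomial $\Hess$ takes only
finitely many values on them. So $\Hess$ vanishes on the ray, a contradiction.
\end{proof}

A \emph{singular vector} will mean a non-zero rational $e\in\bar\calC$ with
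$f(e,e,\cdot)=0$.

\begin{prop}
Suppose that $r\ge4$. Then either
\begin{itemize}
\item[(i)] there is a singular vector $e$ for which $Q_e$ has rank at least three, or has
rank two and is irreducible over $\Q$; or
\item[(ii)] $r=9$, and $f$ has no non-trivial rational zero and is equivalent over $\R$ to
the determinant of $3\times3$ Hermitian matrices.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $f=lq$ over $\R$, with $l$ linear and both factors positive on $\calC$.
As $\Hess\not\equiv0$, the rank of $q$ is at least $r-1\ge3$, so we may take $l$ and $q$
rational. Some point of $\partial\calC$ has $q=0$ and $l\ne0$. If $q$ were non-degenerate,
$\Hess$ would be non-zero there, contrary to Lemma 3.2. So $q$ has a rational kernel vector
$e$ with $l(e)>0$. Since $f(y+se)>0$ for $y\in\calC$ and $s\ge0$, this is a singular vector,
and $Q_e$ has rank $r-1$. From now on we assume that $f$ is irreducible over $\R$.

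\smallskip
\emph{Case 1: there is a singular vector $e$.} Let $\calC'$ be the component of $\{Q_e>0\}$
containing $\calC$; see \eqref{pos}. Since $f(y+se)=f(y)+3sQ_e(y)$, the set
$\calC'\cap\{f>0\}$ is connected, and so equals $\calC$. For $y\in\calC$, convexity now
shows that $f(y+u)$ is a concave function of $u\in\ker Q_e$. Hence $f$ vanishes on
$\ker Q_e$, and irreducibility excludes rank one. It remains to treat $Q_e=T_1T_2$, with
$T_1,T_2$ independent rational linear forms positive on $\calC$.

The map $(T_1,T_2)$ takes $\calC$ onto the open quadrant, and is invariant under a subgroup
of finite index in $G_e$. By $(**)$, the images of finitely many cones of $\Sigma$ cover the
open quadrant, and hence its closure. So there are rational $e_1,e_2\in\bar\calC$ with
$T_i(e_j)=\delta_{ij}$. For $s\ge0$, the point $e_1+se$ lies in $\partial\calC$, with
supporting hyperplane $T_2=0$, and $df_{e_1+se}=df_{e_1}+3sT_2$. Thus $df_{e_1}=3aT_2$ for
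some rational $a\ge0$. The points $e_1+se$ with $s>-a$ are smooth points of $f=0$, so by
connectedness they all lie in $\partial\calC$. Replacing $e_1$ by $e_1-ae$, and treating
$e_2$ likewise, we may assume that both are singular vectors.

For large $s$, we have $y=e_1+e_2+se\in\calC$. The space $\ker Q_e$ has dimension at least
two, and is $Q_y$-orthogonal to the null vector $e$, so it contains $u$ with $Q_y(u)<0$.
Then $Q_{e_1}(u)<0$, say. The Gram determinant of $Q_{e_1}$ on $e,e_2,u$ is
$-\frac14Q_{e_1}(u)\ne0$, and (i) holds for $e_1$.

\smallskip
\emph{Case 2: there is no singular vector.} Then $G$ has no non-trivial unipotent element
$\gamma$. For otherwise, let $j\ge1$ be maximal with $(\log\gamma)^j\ne0$, and choose a
rational $y\in\calC$ with $e=(\log\gamma)^jy\ne0$. We have $\gamma^ky\sim k^je/j!$ as
$k\to\infty$, whilst $f(\gamma^ky,\gamma^ky,v)=f(y,y,\gamma^{-k}v)=O(k^j)$ for every $v$. So
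$e$ would be a singular vector.

We claim that $\partial\calC$ has no rational point $e\ne0$. Such a point would be smooth,
with unique supporting hyperplane defined by $l=f(e,e,\cdot)$. Put $K=\ker Q_e$. The group
$G_e$ preserves the rational flag $K\subset K+\R e\subset\ker l\subset H$. As $Q_e$ has just
one positive eigenvalue, it is negative definite on $\ker l/(K+\R e)$. For $0\ne v\in K$ and
$y\in\calC$, we have $Q_y(v,e)=0$ and $Q_y(e)>0$, whence $Q_y(v)<0$. The linear form
$-f(\cdot,v,v)$ is thus positive on $\calC$ and zero at $e$. It therefore equals $q(v)\,l$,
for a $G_e$-invariant positive definite form $q$ on $K$. So $G_e$ acts through a finite group
on each step of the flag, and having no unipotent elements, it is finite. By $(**)$, finitely
many sets $\sigma+\R e$ cover $\calC+\R e=\{l>0\}$, and hence its closure. Then
$\partial\calC$ contains an open subset of $\ker l$, and $l$ divides $f$. This proves the
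claim.

All cones of $\Sigma$ thus lie in $\calC\cup\{0\}$, and the discrete group $G\times2^\Z$ acts
cocompactly on $\calC$. By a theorem of Benoist \cite{Ben}, such a group is Zariski dense in
${\rm GL}(H)$ unless the cone is a product or is symmetric. Our group preserves $f$ up to
scalars, and $f$ is irreducible with non-zero Hessian. So $\calC$ is an irreducible symmetric
cone, and $f$ is a multiple of its determinant. Hence $\calC$ is the cone of positive
$3\times3$ Hermitian matrices over the reals, complex numbers, quaternions or octonions, and
$r=6,9,15$ or $27$.

If $f(v)=0$, then diagonalising $v$ shows that its orbit under the real automorphism group of
$(\calC,f)$ has $0$ in its closure. The same is true for the cocompact subgroup $G$, so $v$
cannot be a non-zero lattice vector. This excludes $r=15$ and $27$, since rational cubic forms
in at least $14$ variables have non-trivial rational zeros \cite{HB}. For $r=6$, the singular
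locus of $f=0$ is a form of the Veronese surface. It is a Severi--Brauer surface with rational
divisors of degrees $2$ and $3$, and so has rational points. Only (ii) remains.
\end{proof}

\section{Weil--Petersson curvature at infinite distance}

To combine these results, we need to produce a large complex structure limit point. The rank
of the monodromy logarithm of an arc is $b+2$ for Type II, and at least three for Types III
and IV.

\begin{prop}
Suppose that {\rm(B)} holds, that $M$ is not of Hermitian type, and that some arc centred on
$D_\infty$ has monodromy logarithm of rank at least three. Then some compactification of $M$
has a large complex structure limit point.
\end{prop}

\begin{proof}
Suppose first that there is a point of Type II with $b\ge1$. By Theorem 2.4, the Witt index is
positive, so the components of $\calS$ are non-compact. By Lemma 1.2, $Z$ meets a regular
component, so the proper map $\pi$ is onto a component of $\calS$. Hence $Z$ is non-compact,
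and there is a point of Type III or IV. On a regular component of Type III, the elliptic curve
defined by $\Gr_5$ varies, since $\kappa$ is generically surjective. Its $j$-invariant has a
pole, and this gives a point of Type IV. By Lemma 1.3, we may therefore assume that there is a
regular component $D$ of Type IV.

Along $D$ we have $\calT=W_{-2}\calT$, so $\theta$ takes values in $W_{-2}$ by Lemma 1.1. The
graded pieces are thus constant, and by (b) the filtration $W$ is the same at all points of
$D$. Moreover the $N_j$ and $\theta$ act trivially on $W_4/W_2$. This is therefore a constant
mixed Hodge structure along $D$, with trivial monodromy and with a constant real Hodge
splitting $\Gr_4\oplus\Gr_3$. Locally, choose $v_0\in V_\Z$ generating $\Gr_6$, and normalise
the generator of the limiting $F^3$ so that
$$\Omega\equiv v_0+t+u\pmod{W_2},\qquad t\in(\Gr_4)_\C,\quad u\in(\Gr_3)_\C .$$
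The vector $N_jv_0\equiv N_j\Omega$ of $W_4/W_2$ is real and lies in $F^2$, so it has no
component in $\Gr_3$. Hence $u$ is holomorphic and independent of the coordinates $z_j$, also
where $D$ meets other components. A change of $v_0$ alters it by a real constant. So $\Im u$
is a pluriharmonic function on the compact manifold $D$, and $du=0$. But $du$ is the component
of $\kappa$ in $F^2\Gr_3$, and $D$ is regular. Thus $\Gr_3=0$.

Let $e\in H$ be the vector attached to $D$. Away from the other components, $t$ defines a map
from $D$ to the torus $H_\C/(\C e+H_\Z)\cong(\C^*)^{r-1}$. Near any point of $D$ it has the
form $\sum\ell(z_j)e_j$ plus a holomorphic function, so it is algebraic; and it is dominant
because $D$ is regular. A general translate of any one-parameter subgroup therefore lifts,
after finite base change, to a disc in $D$. Consequently the finitely many cones spanned by
the $e_j$ at points of $D$ cover $H/\R e$. One of them has dimension $r-1$, and it belongs to a
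large complex structure limit point.
\end{proof}

We now drop the standing assumption (B), and prove the main result.

\begin{thm}
Let $M$ be a moduli space of \CY threefolds with $r=h^{2,1}$, or more generally the base of a
variation as in Section 1. If $r\ge4$ and $r\ne9$, then at least one of the following holds.
\begin{itemize}
\item[(i)] $M$ is of Hermitian type, and so its \WP metric is locally symmetric.
\item[(ii)] Every arc centred at infinite distance has monodromy logarithm of rank two. Along
each such arc, the curvature tensor is asymptotic to that of complex hyperbolic space, and
$R\to-r(r+1)$.
\item[(iii)] For every $C$, there is an arc centred at infinite distance along which
$\limsup R>C$. In particular, the scalar curvature is unbounded above in every neighbourhood
of the set of points at infinite distance.
\end{itemize}
If there is a large complex structure limit point, the conjecture of Ooguri and Vafa therefore
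holds for $M$ if and only if $M$ is locally symmetric.
\end{thm}

\begin{proof}
Suppose that (i) and (iii) fail, so that (B) holds. If some arc centred on $D_\infty$ has
monodromy logarithm of rank at least three, then Proposition 4.1 gives a large complex
structure limit point, and Proposition 3.3 gives a singular vector $e$ as in its part (i). By
$(**)$, we may assume that $e=\sum\lambda_je_j$ lies in $\sigma_x$ for some large complex
structure limit point $x$. Put $N=\sum\lambda_jN_j$. The maps
$$\Gr_6\to\Gr_4\to\Gr_2\to\Gr_0$$
induced by $N$ are given, up to sign, by $e$, by $Q_e$ and by evaluation at $e$. By strictness
of morphisms, $N^2=0$ and $N$ has rank $2+{\rm rank}\,Q_e$; also $NF^3\ne0$. The stratum
through $x$ defined by $z_j=0$ for $\lambda_j>0$ is thus generically of Type II, with
$b={\rm rank}\,Q_e$. The image of $W_2$ in $V/\ker N$ is a rational isotropic line for $q$,
whose orthogonal space is the image of $W_4$. So $q$ is the sum of a hyperbolic plane and the
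non-degenerate part of $\pm Q_e$. Its Witt index is therefore less than $b$, and Theorem 2.4
gives (i), a contradiction.

Every $x\in D_\infty$ is thus of Type II with $b=0$. Then $\calT_x\otimes\Gr_F^2$ has weights at
most $2$, and $\Gr_F^1$ has weights at least $3$. By Lemma 1.1, the Yukawa coupling vanishes at
$x$, and by (c) its norm tends to zero along every arc centred there. Strominger's formula gives
(ii).

For the last statement, a large complex structure limit point excludes (ii), and both local
symmetry and the conjecture exclude (iii). In case (i) the scalar curvature is a negative
constant.
\end{proof}

\begin{example}
Case (i) occurs for the free quotients of the product of a K3 surface and an elliptic curve by an
involution studied in \cite{FHSV}, where $r=11$. Whenever (i) holds, the flows of the $N_j$
preserve the period image, and so the Yukawa couplings are constant in the canonical coordinates
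at a large complex structure limit point. Suppose then that $X$ is a \CY threefold with
$h^{1,1}\ge4$ and $h^{1,1}\ne9$, having a mirror for which the classical mirror theorem holds in
all $h^{1,1}$ variables. If $X$ has even one non-zero instanton number in genus zero, the moduli
space of its mirror falls under (iii).
\end{example}

The arguments also give information in two of the excluded dimensions, the first being that of
the examples in \cite{TW}.

\begin{thm}
Suppose that {\rm(B)} holds, and let $f$ be the cubic form at a large complex structure limit
point. If $r=3$, then $f$ is a product of three independent real linear forms. If $r=9$, then
either $M$ is of Hermitian type, or $f$ is a rational form of the $3\times3$ Hermitian
determinant with no non-trivial rational zero.
\end{thm}

\begin{proof}
For $r=3$, Lemma 3.2 shows that each component of the plane cubic $f=0$ contributing an arc to
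$\partial\calC$ consists of flexes, and so is a line. As $\calC$ contains no line, three
independent linear factors are needed. For $r=9$, apply Proposition 3.3, treating its part (i) as
in the proof of Theorem 4.2.
\end{proof}

\begin{rem}
We have not decided the cases $r\le2$, nor those left over in Theorem 4.4. When $f$ has no rational
zero, all the cones of $\Sigma$ lie in $\calC\cup\{0\}$, so there is no adjacent boundary of Type II
and our method does not apply. Nor do we know whether, for moduli spaces of \CY threefolds,
alternative (ii) of Theorem 4.2 can hold without (i).
\end{rem}

\end{document}
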